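\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\partial}
\newcommand{\vH}{\vec{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}
\title{The critical codimension in Min-Oo's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact codimension at which the hemisphere stops being scalar curvature rigid among submanifolds of the unit sphere. Let $n\ge3$, and consider metrics on the $n$-sphere that have $R\ge n(n-1)$ and are round on a closed hemisphere. If such a metric can be isometrically immersed in $\Sp^{2n-1}$, it is round. We construct one that is not round and can be isometrically immersed in $\Sp^{2n}$. In every space form of curvature less than one, including Euclidean and hyperbolic space, we construct embedded counterexamples in codimension two. If the boundary of the hemisphere is only required to be round and mean convex, rigidity in these spaces fails even among convex hypersurfaces.
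\end{abstract}
\maketitle

\section{Introduction}

By the Gauss equation, an $n$-dimensional submanifold of the unit sphere has scalar curvature $R\ge n(n-1)$ exactly when its mean curvature vector is at least as long as its second fundamental form. For hypersurfaces, this puts the principal curvatures in a convex cone, up to sign. That fact underlies a large literature, from the work of S.~Y.~Cheng and S.~T.~Yau \cite{CY} to the recent papers \cite{Li,YZ} on the Euclidean analogue. The maximum principles used there are not available in higher codimension.

In this paper we study the effect of codimension on Min-Oo's problem \cite{MO}. The problem has two usual forms. In the \emph{boundary form}, $M^n$ is compact with $R\ge n(n-1)$, its boundary is totally geodesic and isometric to $\Sp^{n-1}$, and one asks if $M$ is the hemisphere $\Sp^n_+$. In the \emph{closed form}, $M^n$ is closed with $R\ge n(n-1)$ and contains a copy of $\Sp^n_+$, and one asks if $M$ is $\Sp^n$. S.~Brendle, F.~Marques and A.~Neves \cite{BMN} showed that both answers are negative for $n\ge3$. Rigidity does hold under conformal, Ricci or isoperimetric hypotheses \cite{HaW1,HaW2,Ei}. It also holds for smaller caps, locally \cite{BM,CMT,GW} and, when the radius is small enough, globally \cite{ZZ}.

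L.-H.~Huang and D.~Wu approached the problem from the extrinsic side. They proved rigidity for hypersurfaces of Euclidean and hyperbolic space in \cite{HW1}, and for hypersurfaces of $\Sp^{n+1}$ that are tangent to an equator along a great $(n-1)$-sphere in \cite{HW2}. By Nash's theorem, the counterexamples of \cite{BMN} occur as submanifolds once the codimension is of order $n^2$. To our knowledge nothing was known in between. Our main result locates the transition exactly. All manifolds and maps are smooth unless we say otherwise.

\begin{thm}\label{th:main}
Let $n\ge3$.
\begin{enumeratei}
\item Let $M^n$ be a closed connected spin manifold with $R\ge n(n-1)$ that contains a domain isometric to the closed hemisphere $\Sp^n_+$. If $c\le n-1$, then every isometric immersion $M\to\Sp^{n+c}$ is an embedding onto a great $n$-sphere.
\item There is a metric on the $n$-sphere that is round on a neighborhood of a closed hemisphere, has $R\ge n(n-1)$ everywhere and $R>n(n-1)$ somewhere, and admits an isometric immersion into $\Sp^{2n}$.
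\end{enumeratei}
\end{thm}

Thus the closed form of Min-Oo's conjecture holds for spin submanifolds of the unit sphere of codimension $c$ if and only if $c<n$. For the boundary form we have the following result.

\begin{thm}\label{th:boundary}
Let $n\ge3$. Let $M^n$ be a compact connected spin manifold with $R\ge n(n-1)$ whose boundary is isometric to $\Sp^{n-1}$. Let $X:M\to\Sp^{n+c}$ be an isometric immersion. Suppose that one of the following holds:
\begin{enumeratei}
\item $X(\p M)$ is a great $(n-1)$-sphere, and $c$ is arbitrary;
\item $\p M$ is totally geodesic in $M$, and $c\le n-2$;
\item $c\le n-3$.
\end{enumeratei}
Then $X$ is an embedding onto a great hemisphere.
\end{thm}

Two-sided hypersurfaces of a sphere are spin, so case (i) contains the smooth case of \cite[Theorem 1]{HW2}. Removing the open hemisphere from the example in Theorem~\ref{th:main} shows that case (ii) is false for $c\ge n$.

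The persistence of rigidity in high codimension is special to ambient curvature one. Let $\Q^k_\kappa$ be the simply connected $k$-dimensional space form of curvature $\kappa$.

\begin{thm}\label{th:forms}
Let $n\ge3$ and $\kappa<1$.
\begin{enumeratei}
\item There are compact, strictly convex, embedded hypersurfaces in $\Q^{n+1}_\kappa$ with $R>n(n-1)$ whose boundary is isometric to $\Sp^{n-1}$ and has positive mean curvature in the hypersurface. They can be taken arbitrarily $C^\infty$-close to one half of a geodesic sphere.
\item There is a metric on the $n$-sphere that is round on a neighborhood of a closed hemisphere, has $R\ge n(n-1)$ everywhere and $R>n(n-1)$ somewhere, and admits an isometric embedding into $\Q^{n+2}_\kappa$.
\end{enumeratei}
\end{thm}

In particular, the hypersurface rigidity of \cite{HW1} has no extension to codimension two.

The rigidity statements are the short part of the paper. We project the submanifold onto a hemisphere without increasing lengths and apply the theorem of M.~Llarull \cite{Ll}. The codimension bounds come from relative nullity, as in the work of Chern--Kuiper \cite{CK}, O'Neill--Stiel \cite{OS} and Ferus \cite{Fe}.

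Most of the work lies in the examples. The second order mechanism that raises the scalar curvature is that of \cite{BMN}, and our treatment of corners is an extrinsic version of the smoothing arguments in \cite{GL,BMN,BH}. The new difficulty is that the induced metric cannot be prescribed, since $n$ normal directions are far too few to realize a general perturbation. The key ingredient is a family of \emph{exact} isometric immersions of $\Sp^n_+$ into $\Sp^{2n}$ that depends on a function of one variable. It is built from a paraboloid, a flat torus and a developable surface. The boundaries of these hemispheres all lie in one $(n+1)$-dimensional submanifold, where we span them by convex hypersurfaces with $R>n(n-1)$. We then join the two pieces by turning the conormal through an angle close to $\pi$.

We leave two points open. First, the boundary form remains undecided in the single codimension $c=n-1$. A counterexample would give an isometric immersion of $\Sp^{n-1}$ into a unit sphere which is not totally geodesic and whose first normal spaces have dimension at most $n-1$. We do not know whether one exists. Second, we assume that $M$ is spin. This is used only in Llarull's theorem; see \cite{WWXZ} for recent work on the nonspin case.

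The deformation results are proved in Section~\ref{se:deform}, and the rigidity statements in Section~\ref{se:rigid}. Theorem~\ref{th:forms} is proved in Section~\ref{se:forms}. The example in $\Sp^{2n}$ is constructed in Section~\ref{se:sphere}. Two elementary facts are collected in the appendices.

\section{Geometric deformations}\label{se:deform}

For an immersion $X:M\to N$, we write $R(X)$ for the scalar curvature of the induced metric. Let $\nu$ be the inward unit conormal of $\p M$, and let $\vH$ be the mean curvature vector of $X|_{\p M}$ in $N$, that is, the trace of its second fundamental form. The mean curvature of $\p M$ in $M$ is then
\[
H=\langle \vH,\nu\rangle .
\]
It is positive for a Euclidean ball. A \emph{normal field} is a section of the normal bundle of $X|_{\p M}$ in $N$.

Let $g$ be the round metric of $\Sp^n\subset\R^{n+1}$, and let $\Sp^n_+=\{\omega\in\Sp^n:\omega_0\ge0\}$. The equator is denoted by $\Sigma$, and its points by $\theta=(\theta_1,\dots,\theta_n)$. By Lemma~\ref{le:eta} there is a polynomial $\eta$ such that the function $\eta=\eta(\theta_1)$ on $\Sigma$ satisfies
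\begin{equation}\label{eq:eta}
\Delta_\Sigma\eta+(n-1)\eta<0,\qquad
E:=\int_\Sigma\big(|\nabla\eta|^2-(n-1)\eta^2\big)>0 .
\end{equation}
We fix this polynomial for the rest of the paper.

\subsection{Hypersurfaces with prescribed boundary}

The following proposition realizes the perturbation of \cite{BMN} with a single normal function.

\begin{prop}\label{pr:span}
Let $S$ be an embedded hypersurface of a Riemannian manifold $W^{n+1}$. Suppose that $S$ is identified isometrically with an open neighborhood of $\Sp^n_+$ in $\Sp^n$, and that its second fundamental form is definite. Let $\sigma_t:\Sigma\to W$ be a smooth family of isometric embeddings such that $\sigma_0$ is the inclusion and
\[
\p_t\sigma_t|_{t=0}=-\eta\,\nu,
\]
where $\nu$ is the inward conormal of $\Sp^n_+$. Then there is a smooth family of embeddings $X_t:\Sp^n_+\to W$, with $X_0$ the inclusion and $X_t|_\Sigma=\sigma_t$, such that $R(X_t)>n(n-1)$ and $H>0$ for all small $t>0$.
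\end{prop}

\begin{proof}
Use Fermi coordinates $(\omega,z)$ along $S$. The metric of $W$ is $dz^2+g+2zA+O(z^2)$, and we choose the sign of $z$ so that $A>0$. The initial velocity of $\sigma_t$ is tangent to $S$, so $\sigma_t=(\omega_t,t^2b_t)$ with $b_t$ smooth in $t$. Extend $\omega_t$ to a smooth family of embeddings $\varphi_t:\Sp^n_+\to S$ with $\varphi_0$ the inclusion.

Let $v$ be a function on $\Sp^n_+$ with $v=b_0$ on $\Sigma$, to be chosen below. Take a smooth family $v_t$ with $v_0=v$ and $v_t=b_t$ on $\Sigma$, and put $X_t=(\varphi_t,t^2v_t)$. The induced metric is
\[
g_t=\varphi_t^*g+2t^2vA+O(t^3).
\]
The metric $\varphi_t^*g$ has constant curvature one, and $\Sigma$ is totally geodesic for $g$. The standard variation formulas therefore give
\begin{align}
R(g_t)&=n(n-1)+t^2Lv+O(t^3),\label{eq:R}\\
H(g_t)&=-t\big(\Delta_\Sigma\eta+(n-1)\eta\big)+O(t^2),\label{eq:H}\\
|\Sigma|_{g_t}&=|\Sigma|_g+t^2\Big(\frac E2+\int_\Sigma b_0\tr_\Sigma A\Big)+O(t^3).\label{eq:area}
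\end{align}
Here $Lv=\dv\dv h-\Delta\tr h-(n-1)\tr h$ with $h=2vA$. By \eqref{eq:eta} and \eqref{eq:H}, $H>0$ for small $t>0$. Since $\sigma_t$ is isometric, the coefficient of $t^2$ in \eqref{eq:area} vanishes.

The principal part of $L$ is $-2\langle(\tr A)g-A,\nabla^2v\rangle$, so $L$ is elliptic. Its formal adjoint is
\[
L^*\phi=2\big\langle A,\ \nabla^2\phi-(\Delta\phi)g-(n-1)\phi g\big\rangle .
\]
The function $V=\omega_0$ satisfies $\nabla^2V=-Vg$, and hence $L^*V=0$. On $\Sigma$ we have $V=0$ and $\nabla V=\nu$. Integrating by parts, we obtain
\begin{equation}\label{eq:green}
\int_{\Sp^n_+}V\,Lv=-\int_\Sigma\tr_\Sigma h=-2\int_\Sigma b_0\tr_\Sigma A=E .
\end{equation}

The Dirichlet kernel of $L^*$ is spanned by $V$. Indeed, if $\phi$ is in this kernel, then $\phi/V$ extends smoothly to $\Sp^n_+$. Let $a$ be its maximum. The nonnegative solution $aV-\phi$ either vanishes at an interior point or has zero gradient at a boundary point. By the strong maximum principle and the Hopf lemma, it vanishes identically.

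By \eqref{eq:green} and the Fredholm alternative, we can solve
\[
Lv=E\Big/\int_{\Sp^n_+}V\quad\text{in }\Sp^n_+,\qquad v=b_0\quad\text{on }\Sigma .
\]
For this $v$, \eqref{eq:R} shows that $R(g_t)>n(n-1)$ for small $t>0$.
\end{proof}

\subsection{Turning the conormal}

Let $N$ be a Riemannian manifold. Fix a smooth embedding of $N$ into a Euclidean space and a smooth retraction $\Pi$ of a neighborhood onto $N$. These serve only to add small vectors to maps.

Let $X:\Sigma\times[0,\delta)\to N$ be an immersion, with coordinates $(x,r)$, such that $\p_rX=\nu$ at $r=0$. Let $Z$ be a vector-valued function on the collar whose restriction $Z_0$ to $r=0$ is a normal field. For a function $\chi(r)$, put
\[
X_\chi=\Pi(X+\chi Z),\qquad u_\tau=\nu+\tau Z_0 .
\]

\begin{lemma}\label{le:affine}
Suppose that $u_\tau$ vanishes nowhere for $0\le\tau\le1$. There are smooth functions $P$ and $K$, independent of $\chi$, with the following property. Wherever $r$ and $|\chi|$ are small and $0\le\chi'\le1$, the map $X_\chi$ is an immersion and
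\[
R(X_\chi)=P(x,r,\chi,\chi')+\chi''K(x,r,\chi,\chi').
\]
Moreover,
\begin{equation}\label{eq:K}
K(x,0,0,\tau)=\frac{2}{|u_\tau|}\,\frac{\p}{\p\tau}\Big\langle\vH,\frac{u_\tau}{|u_\tau|}\Big\rangle .
\end{equation}
In particular, $K(x,0,0,0)=2\big(|\vH|^2-\langle\vH,\nu\rangle^2\big)$ if $Z_0=\vH$.
\end{lemma}

\begin{proof}
At $(r,\chi,\chi')=(0,0,\tau)$, the $x$-derivatives of $X_\chi$ are those of $X$, and $\p_rX_\chi=u_\tau$. This gives the first assertion.

Let $\alpha$ be the second fundamental form of $X_\chi$. Take an orthonormal frame with $e_1,\dots,e_{n-1}$ tangent to the level sets of $r$. Only $\alpha(e_n,e_n)$ depends on $\chi''$, and it does so through the term $\chi''|\nabla r|^2(d\Pi(Z))^\perp$. In the Gauss formula for the scalar curvature, $\alpha(e_n,e_n)$ occurs only in $2\sum_{i<n}\langle\alpha(e_i,e_i),\alpha(e_n,e_n)\rangle$. Hence $R(X_\chi)$ is affine in $\chi''$.

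At $(r,\chi,\chi')=(0,0,\tau)$ we have $|\nabla r|=1/|u_\tau|$ and $d\Pi(Z)=Z_0=\p_\tau u_\tau$. Also $\sum_{i<n}\alpha(e_i,e_i)$ is the component of $\vH$ orthogonal to $u_\tau$. This yields \eqref{eq:K}.
\end{proof}

\begin{prop}\label{pr:turn}
Let $X:\Sp^n_+\to N$ be an immersion, and let $\tilde X$ be an immersion of a collar of $\Sigma$. Suppose that both have $R>n(n-1)$ and that they agree on $\Sigma$. Suppose that their inward conormals are joined by a smooth path $\nu_\tau$, $0\le\tau\le1$, of unit normal fields, starting at the conormal of $X$, such that
\begin{equation}\label{eq:path}
\frac{\p}{\p\tau}\langle\vH,\nu_\tau\rangle<0 .
\end{equation}
Then there is an immersion of $\Sp^n_+$ with $R>n(n-1)$ that agrees with $X$ outside a collar and, up to reparametrization, with $\tilde X$ near $\Sigma$.
\end{prop}

\begin{proof}
Parametrize both collars by geodesic normal coordinates $(x,r)$, and let $Z=(\tilde X-X)/r$. Then $Z$ is smooth and $u_\tau=(1-\tau)\nu_0+\tau\nu_1$. We first treat the case where $u_\tau\ne0$ and the expression \eqref{eq:K} is negative for all $\tau\in[0,1]$.

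Fix a smooth function $\vartheta$ with $\vartheta(r)=r$ for $r\le1$, $\vartheta''<0$ on $(1,2)$, and $\vartheta$ constant for $r\ge2$. Fix a cutoff $\beta(r)$ that is supported in the collar and equals one near $r=0$. Put
\[
\chi(r)=\epsilon\,\vartheta(r/\epsilon)\,\beta(r).
\]
Then $X_\chi=\tilde X$ for $r\le\epsilon$. On $\{r\ge2\epsilon\}$, the $C^2$ distance between $X_\chi$ and $X$ is $O(\epsilon)$, so $R(X_\chi)>n(n-1)$ there when $\epsilon$ is small.

On $\{r\le2\epsilon\}$ we use Lemma~\ref{le:affine}. There $0\le\chi\le2\epsilon$, $0\le\chi'\le1$ and $\chi''\le0$. For small $\epsilon$, $P$ is bounded and $K$ is bounded above by a negative constant. The choices $\chi=0$ and $\chi=r$ show that
\[
P(x,0,0,0)=R(X)(x),\qquad P(x,0,0,1)=R(\tilde X)(x).
\]
So there is $a>0$ such that, for small $\epsilon$, we have $P>n(n-1)$ wherever $\chi'\notin[a,1-a]$. At those points $\chi''K\ge0$. Where $\chi'\in[a,1-a]$, we have $\chi''\le-a'/\epsilon$ for a constant $a'>0$, and $\chi''K$ dominates $P$. Thus $R(X_\chi)>n(n-1)$ everywhere.

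In general, divide $[0,1]$ into intervals $[\tau_j,\tau_{j+1}]$ of small length $\ell$. For the pair $\nu_{\tau_j},\nu_{\tau_{j+1}}$, the expression \eqref{eq:K} equals $2\ell\langle\vH,\dot\nu_{\tau_j}\rangle+O(\ell^2)$, which is negative. It remains to find, for each intermediate $j$, an immersed collar with the given boundary, with conormal $\nu_{\tau_j}$ and with $R>n(n-1)$. Since $\dot\nu_\tau\perp\nu_\tau$, \eqref{eq:path} shows that $\vH$ is nowhere a multiple of $\nu_{\tau_j}$. Apply Lemma~\ref{le:affine} to the collar $\exp(r\nu_{\tau_j})$ with $Z=\vH$ and $\chi=\Lambda r^2$. For large $\Lambda$ this gives $R>n(n-1)$ near $r=0$. We now apply the first case finitely many times.
\end{proof}

\subsection{Attaching a round hemisphere}

\begin{prop}\label{pr:attach}
Let $X^+:\Sp^n_+\to N$ be an immersion with $R>n(n-1)$. Let $X^-$ be an isometric immersion into $N$ of a neighborhood of a closed hemisphere $D\subset\Sp^n$ bounded by $\Sigma$. Suppose that $X^+=X^-$ on $\Sigma$. Let $\nu$ be the inward conormal of $X^+$, and let $\tilde\nu$ be the outward conormal of $X^-|_D$. Assume that
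\[
0<\langle\vH,\nu\rangle<|\vH| .
\]
Let $\mu$ be the normalized component of $\nu$ orthogonal to $\vH$, and assume that $\mu$ is homotopic to $\tilde\nu$ through unit normal fields orthogonal to $\vH$.

Then there is an immersion of the $n$-sphere into $N$ whose induced metric is round on a neighborhood of a closed hemisphere, has $R\ge n(n-1)$ everywhere, and has $R>n(n-1)$ somewhere.

If, in addition, $X^+$ and $X^-|_D$ are embeddings that meet only along $\Sigma$, and $\mu\perp\tilde\nu$, then the immersion can be chosen to be an embedding.
\end{prop}

\begin{proof}
Note that $\langle\vH,\tilde\nu\rangle=0$, because $\Sigma$ is totally geodesic in $D$. Write $\nu=\sin\psi\,\vH/|\vH|+\cos\psi\,\mu$ with $0<\psi<\pi/2$. Let $\mu_\tau$ be a smooth homotopy from $\mu$ to $\tilde\nu$ as in the hypothesis. The path
\[
\nu_\tau=\sin\big((1-\tau)\psi\big)\frac{\vH}{|\vH|}+\cos\big((1-\tau)\psi\big)\mu_\tau
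\]
joins $\nu$ to $\tilde\nu$ and satisfies \eqref{eq:path}. The existence of such a path persists under small smooth changes of the boundary map and of the two conormals. One projects the path to the new normal bundle, corrects it by a term affine in $\tau$, and normalizes.

Next we make the curvature inequality strict just outside $D$. Let $r$ be the signed distance from $\Sigma$ in $\Sp^n$, positive outside $D$. For small $r_1>0$, let $\chi=e^{-1/(r-r_1)}$ for $r>r_1$ and $\chi=0$ otherwise. Put $\tilde X=\Pi(X^-+\chi\vH)$. In Lemma~\ref{le:affine} we have $P(x,r,0,0)=n(n-1)$ and $K(x,0,0,0)=2|\vH|^2$. Hence, for some constants $a,C>0$,
\[
R(\tilde X)\ge n(n-1)-C(\chi+\chi')+a\chi''>n(n-1)
\]
when $r-r_1$ is positive and small. Choose $r_2$ in this range.

As $r_2\to0$, the map $\tilde X(\cdot,r_2)$ converges smoothly to $X^+|_\Sigma$, and the inward conormal of $\tilde X|_{\{r\ge r_2\}}$ converges to $\tilde\nu$. Using a cutoff, perturb $X^+$ slightly so that its boundary value is $\tilde X(\cdot,r_2)$. If $r_2$ is small, it still has $R>n(n-1)$, and Proposition~\ref{pr:turn} applies to it and to the collar $\tilde X|_{\{r\ge r_2\}}$. The resulting immersion joins smoothly to $\tilde X|_{\{r\le r_2\}}$. The induced metric is round on $\{r\le r_1\}$ and has $R>n(n-1)$ elsewhere.

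For the last assertion, let $\mu_\tau$ be the quarter circle from $\mu$ to $\tilde\nu$. Every $\nu_\tau$ then has positive inner product with $\mu+\tilde\nu$. At each stage of the construction, the two pieces form a continuous, piecewise smooth map of the sphere. In collar coordinates on both sides, its differential near a point of the joint is close to the convex hull of the linear maps $(dX^+|_{T\Sigma},\nu_\tau)$. Every map in this convex hull is injective. Integrating along segments in a chart shows that the map is injective near that point, on a neighborhood that is uniform during the step being performed. Each step is arbitrarily $C^0$-small, and is arbitrarily $C^1$-small away from the joint. So no step creates a double point.
\end{proof}

\section{Rigidity in spheres}\label{se:rigid}

We use Llarull's theorem \cite{Ll} in the Lipschitz form proved by M.-C.~Lee and L.-F.~Tam; see also \cite{CHS}.

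\begin{theorem}[\cite{LT}]\label{th:llarull}
Let $M^n$ be a closed connected spin manifold with a continuous metric that is a $C^0$ limit of smooth metrics with $R\ge n(n-1)$. Then every $1$-Lipschitz map $M\to\Sp^n$ of nonzero degree is an isometry of metric spaces.
\end{theorem}

The hypothesis holds for any $C^2$ metric with $R\ge n(n-1)$, by smoothing and rescaling.

\begin{lemma}\label{le:nullity}
Let $X:\Sp^m_+\to\Sp^k$ be an isometric immersion of the closed hemisphere. Suppose that at each point the second fundamental form $\alpha$ takes values in a subspace of dimension at most $m-1$. Then $X$ is the restriction of a linear isometry.
\end{lemma}

\begin{proof}
By the Gauss equation, $\langle\alpha(\cdot,\cdot),\alpha(\cdot,\cdot)\rangle$ is symmetric in all four arguments. At a given point, choose $U$ so that $\alpha_U=\alpha(U,\cdot)$ has maximal rank. Its kernel contains some $T\ne0$. For any $Y$ and small $\epsilon\neq0$, the vector $\alpha(Y,T)$ lies in the image of $\alpha_{U+\epsilon Y}$. Letting $\epsilon\to0$ and using maximality, we see that it lies in the image of $\alpha_U$. By symmetry it is also orthogonal to that image. Hence $\alpha(\cdot,T)=0$, and the relative nullity is positive at every point.

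Consider the subset of the open hemisphere where the relative nullity is least. It is open, and the nullity spaces there are tangent to a totally geodesic foliation whose leaves are totally geodesic in $\Sp^k$. A geodesic that starts tangent to a leaf stays in that leaf for as long as it is defined; see \cite{Fe} or \cite[Chapter 7]{DT}. We obtain a half great circle, with endpoints $p$ and $-p$ on the equator, that $X$ maps to a geodesic. Therefore $X(-p)=-X(p)$.

Every point of $\Sp^m_+$ lies on a half great circle in $\Sp^m_+$ from $p$ to $-p$. Its image has length $\pi$ and joins antipodal points, so it is a geodesic. Thus $X\circ\exp_p=\exp_{X(p)}\circ\,dX_p$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:boundary}]
In case (ii), the second fundamental form of $X|_{\p M}$ takes values in the normal bundle of $M$, which has rank $c\le n-2$. In case (iii), the whole normal bundle of $X|_{\p M}$ has rank $c+1\le n-2$. In both cases we apply Lemma~\ref{le:nullity}, with $m=n-1$, to the hemispheres of $\p M$. It follows that $X(\p M)$ is a great sphere. So it suffices to treat case (i).

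After a rotation, write $X=(x,z)\in\R^n\times\R^{c+1}$ with $z=0$ on $\p M$. The map
\[
\Phi=(|z|,x):M\to\Sp^n_+
\]
is $1$-Lipschitz, and it maps $\p M$ diffeomorphically onto the equator. The boundary is totally geodesic in $\Sp^{n+c}$, hence in $M$. So the double of $M$ is a closed spin manifold with a $C^2$ metric and $R\ge n(n-1)$. Extend $\Phi$ to the second copy of $M$ by $(-|z|,x)$. The extension is $1$-Lipschitz and has degree $\pm1$. By Theorem~\ref{th:llarull} it is an isometry.

Injectivity shows that $z\ne0$ in the interior of $M$. There
\[
|dX|^2=|d\Phi|^2+|z|^2\,\big|d(z/|z|)\big|^2 ,
\]
so $z/|z|$ is constant. Therefore $X$ is the composition of $\Phi$ with a linear isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,\textup{(i)}]
Let $D\subset M$ be the given hemisphere. By Lemma~\ref{le:nullity} with $m=n$, the immersion maps $D$ onto a great hemisphere. The manifold $M\setminus\operatorname{int}D$ is connected, because $\p D$ is. By Theorem~\ref{th:boundary}\,(i), it is also mapped onto a great hemisphere. The two hemispheres join smoothly, so they form a great sphere.
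\end{proof}

\section{Examples in space forms of curvature less than one}\label{se:forms}

Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and let $\cs=\sn'$. Since $\kappa<1$, there is a least $r_0>0$ with $\sn(r_0)=1$, and $\cs(r_0)>0$. Geodesic spheres of radius $r_0$ are strictly convex and isometric to unit spheres.

\begin{proof}[Proof of Theorem~\ref{th:forms}]
Let $B\subset\Q^n_\kappa$ be a ball of radius slightly larger than $r_0$, with center $o$. Let $B_0\subset B$ be a totally geodesic hypersurface through $o$, and let $f=\cs(\operatorname{dist}(\cdot,o))$. The warped product
\[
N=B\times_f\Q^2_\kappa
\]
is an open subset of $\Q^{n+2}_\kappa$. The hypersurface $W=B_0\times_f\Q^2_\kappa$ is totally geodesic in $N$.

Let $I$ be an open interval slightly larger than $[-r_0,r_0]$. Then $B\times_fI$ is an open subset of $\Q^{n+1}_\kappa$. Identify $\Sp^n$ with its geodesic sphere of radius $r_0$ about $(o,0)$, so that $\Sigma$ is the part lying in $B_0\times I$. Let $s$ be the coordinate on $I$. On $\Sigma$ we have
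\[
f=\frac{\cs(r_0)}{\cs(s)},\qquad\theta_1=f\sn(s),
\]
where $\theta_1$ is the coordinate along the axis $\{o\}\times I$. So there is a smooth function $\zeta(s)$ with $f\zeta=\eta(\theta_1)$ on $\Sigma$.

Let $\gamma_0:I\to\Q^2_\kappa$ be a unit speed geodesic with unit normal $\mathbf n$. Deform it with initial velocity $\zeta\mathbf n$ and reparametrize by arclength, starting from $s=0$. This gives unit speed curves $\gamma_t$. The reparametrization is of order $t^2$, so the initial velocity is unchanged. Each map
\[
\mathrm{id}\times\gamma_t:B\times_fI\to N
\]
is an isometric immersion. Its restriction $X^-_t$ to $\Sp^n$ is an isometric embedding for small $t$, and it meets $W$ exactly along $\sigma_t=X^-_t|_\Sigma$.

The image of $\sigma_0$ is an equator of the geodesic sphere $S\subset W$ of radius $r_0$ about $(o,\gamma_0(0))$. The initial velocity of $\sigma_t$ is tangent to $S$, is normal to this equator, and has signed length $f\zeta=\eta$. Apply Proposition~\ref{pr:span} to the half of $S$ opposite to $\mathbf n$. We obtain embeddings $X^+_t:\Sp^n_+\to W$ with boundary $\sigma_t$, $R>n(n-1)$ and $H>0$. They are strictly convex for small $t$. This proves (i).

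Let $D$ be either hemisphere of $\Sp^n$ bounded by $\Sigma$. The conormal $\tilde\nu$ of $X^-_t|_D$ is orthogonal to $W$, while $\vH$ and the conormal $\nu$ of $X_t^+$ are tangent to $W$. Hence $\mu\perp\tilde\nu$, and a quarter circle gives the homotopy required in Proposition~\ref{pr:attach}. At $t=0$ we have $\vH\ne0$ and $H=0$, so $0<H<|\vH|$ for small $t>0$. Proposition~\ref{pr:attach} now proves (ii).
\end{proof}

\section{Examples in the unit sphere}\label{se:sphere}

In this section we prove Theorem~\ref{th:main}\,(ii). We repeatedly use the identity
\begin{equation}\label{eq:radial}
\Big|d\Big(\frac{F}{|F|}\Big)\Big|^2=\frac{|dF|^2-(d|F|)^2}{|F|^2},
\end{equation}
valid for any nowhere vanishing vector-valued map $F$. It shows that if two maps induce the same metric and have the same norm, then their radial projections to the unit sphere induce the same metric.

\subsection{A convex hemisphere}

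Write the points of $\R^{n+1}$ as $p=(q,y)=(q,y_1,y')$. Let $n\rho^2=3/4$, and define
\[
\Gamma(s)=\rho\big(\cos(s/\rho),\sin(s/\rho)\big),\qquad
\Psi_0(p)=\big(q-\tfrac12,\ \Gamma(y_1),\dots,\Gamma(y_n)\big)\in\R^{2n+1}.
\]
The map $\Psi_0$ is an isometric immersion, and
\begin{equation}\label{eq:parab}
|\Psi_0(p)|^2-|p|^2=1-q-|y|^2 .
\end{equation}
The torus component of $\Psi_0$ is nonzero and orthogonal to the image of $d\Psi_0$. Hence $J=\Psi_0/|\Psi_0|$ is an immersion into $\Sp^{2n}$. Let $W$ be $\R^{n+1}$ with the metric $g_W$ induced by $J$, and let $S\subset W$ be the paraboloid $q=1-|y|^2$.

\begin{lemma}\label{le:convex}
The map $p\mapsto p/|p|$ is an isometry from $S\subset W$ onto $\Sp^n$ minus the south pole. The second fundamental form of $S$ in $W$ is definite.
\end{lemma}

\begin{proof}
The paraboloid bounds a convex region that contains the origin in its interior, so it is a radial graph. The first assertion follows from \eqref{eq:radial} and \eqref{eq:parab}.

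Near $S$, use the coordinates $\omega=p/|p|$ and $w=\log(|\Psi_0|/|p|)$. They are coordinates because the radial derivative of \eqref{eq:parab} does not vanish on $S$. Put $\phi=\log|p|$. By \eqref{eq:radial},
\[
g_W=e^{-2w}(g+d\phi^2)-(d\phi+dw)^2 .
\]
Let $\phi_0$ be the restriction of $\phi$ to $S=\{w=0\}$. Along $S$, the metrics of the level sets of $w$ have $w$-derivative $-2(g+d\phi_0^2)$. The tangential part of $\p_w$ is $-\nabla\phi_0$. Let $a\ne0$ be its normal component, and let $A$ be the second fundamental form of $S$ in $W$. The first variation of the metric gives $-2(g+d\phi_0^2)=2aA-2\nabla^2\phi_0$, that is,
\[
-aA=g+d\phi_0^2-\nabla^2\phi_0 .
\]
The right side is a positive multiple of the Euclidean second fundamental form of the radial graph $e^{\phi_0}\omega$. That graph is the paraboloid, so $A$ is definite.
\end{proof}

Under this isometry, $\Sp^n_+$ is the cap $S\cap\{q\ge0\}$, and $\Sigma$ is the unit sphere of $\{q=0\}$.

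\subsection{Bending the hemisphere}

Let $Y_0(q,y_1)=(q-\tfrac12,\Gamma(y_1))$. This is a circular cylinder in $\R^3$. Let $c_t(s)$ be the arclength parametrization of the plane curve $q=-t\eta(y_1)$, with $y_1=0$ at $s=0$. On bounded intervals,
\begin{equation}\label{eq:curve}
c_t(s)=(-t\eta(s),s)+O(t^2),\qquad|c_t(s)|^2=s^2+O(t^2).
\end{equation}
By Lemma~\ref{le:develop}, for small $t$ there is a smooth family of isometric immersions $Y_t:[-2,2]^2\to\R^3$, starting at $Y_0$, with $Y_t(0,s)=Y_0(c_t(s))$. Put
\[
\Psi_t(p)=\big(Y_t(q,y_1),\ \Gamma(y_2),\dots,\Gamma(y_n)\big).
\]
Each $\Psi_t$ is an isometric immersion of a Euclidean domain, and
\begin{equation}\label{eq:factor}
\Psi_t(0,y_1,y')=\Psi_0(c_t(y_1),y').
\end{equation}

By the implicit function theorem, there are positive functions $\lambda_t(\omega)$, defined on a fixed neighborhood of $\Sp^n_+$ and smooth in $t$, such that $\lambda_0(\omega)\omega\in S$ and $|\Psi_t(\lambda_t\omega)|=\lambda_t$. The maps $\Psi_t(\lambda_t\omega)$ and $\lambda_t\omega$ induce the same metric and have the same norm. By \eqref{eq:radial},
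\[
X^-_t(\omega)=\frac{\Psi_t(\lambda_t\omega)}{\lambda_t}
\]
is an isometric immersion of a neighborhood of $\Sp^n_+$ into $\Sp^{2n}$.

By \eqref{eq:factor}, $X^-_t|_\Sigma=J\circ\sigma_t$, where
\[
\sigma_t(\theta)=\big(c_t(\lambda_t\theta_1),\ \lambda_t\theta_2,\dots,\lambda_t\theta_n\big)\in W .
\]
In particular, $\sigma_t$ is an isometric embedding of $\Sigma$ into $W$ for small $t$, and $\sigma_0$ is the inclusion.

We compute its initial velocity in the coordinates $(\omega,w)$. On $\Sigma$ we have $\lambda_t=1+O(t)$ and $|\Psi_0(\sigma_t)|=\lambda_t$. By \eqref{eq:curve}, $|\sigma_t|^2=\lambda_t^2+O(t^2)$. Hence
\[
w(\sigma_t)=O(t^2),\qquad\omega(\sigma_t)=(-t\eta(\theta_1),\theta)+O(t^2).
\]
So the initial velocity is $-\eta$ times the inward conormal of $\Sp^n_+\subset S$.

\begin{proof}[Proof of Theorem~\ref{th:main}\,\textup{(ii)}]
By Lemma~\ref{le:convex} and the computation above, Proposition~\ref{pr:span} applies to $\sigma_t$. Composing the resulting embeddings with $J$, we obtain immersions $X^+_t:\Sp^n_+\to\Sp^{2n}$. For small $t>0$ they have $R>n(n-1)$ and $H>0$, and they agree with $X^-_t$ on $\Sigma$. As $t\to0$, both $X^+_t$ and $X^-_t$ converge smoothly to $J|_{\Sp^n_+}$.

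We check the remaining hypotheses of Proposition~\ref{pr:attach}, taking for $D$ a second copy of $\Sp^n_+$. Let $\nu^-$ be the inward conormal of $X^-_t$, so that $\tilde\nu=-\nu^-$. The vector field
\[
\xi_0=\big(0,\ \Gamma(y_1),\ -\Gamma(y_2),\ 0,\dots,0\big)
\]
is nowhere zero and is orthogonal to $\Psi_0$ and to the image of $d\Psi_0$. It is therefore tangent to $\Sp^{2n}$ and normal to $J(W)$.

At $t=0$, the conormal $\nu^-$ is tangent to $S$. The component of $\vH$ along the normal of $S$ in $W$ is $\pm\tr_\Sigma A$, which is nonzero. Hence $\nu^-$, $\vH$ and $\xi_0$ are linearly independent normal fields along $\Sigma$. They remain so for small $t$. By the Gram--Schmidt process there is a unit normal field $\xi$ orthogonal to $\vH$ and $\nu^-$.

Since $H\to0$ as $t\to0$, we have $0<H<|\vH|$ for small $t>0$. The field $\mu$ is then close to $\nu^-$, and both are orthogonal to $\vH$. Join $\mu$ to $\nu^-$ along short arcs. Then join $\nu^-$ to $\tilde\nu$ along $\cos\tau\,\nu^-+\sin\tau\,\xi$, $0\le\tau\le\pi$. This is a homotopy through unit normal fields orthogonal to $\vH$. Proposition~\ref{pr:attach} gives the required immersion into $\Sp^{2n}$.
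\end{proof}

\appendix

\section{A function on the equator}

Functions satisfying \eqref{eq:eta} were found in \cite{BMN}. We need one that is a polynomial in a single coordinate, and we include a short proof.

\begin{lemma}\label{le:eta}
For $n\ge3$ there is a polynomial $\eta(\theta_1)$ satisfying \eqref{eq:eta}.
\end{lemma}

\begin{proof}
Let $m=n-1\ge2$, and use the probability measure on $\Sigma=\Sp^m$. The operator $\mathcal J=-\Delta_\Sigma-m$ preserves the even polynomials in $\theta_1$ of degree at most $2j$. Its eigenvalues on this space are $k(k+m-1)-m$ for even $k\le2j$. The first is $-m$, the second is $m+2$, and the others are positive. So $\mathcal J$ is invertible on this space.

Let $f$ be a positive even polynomial in $\theta_1$ with mean one, and put $\eta=\mathcal J^{-1}f$. The first inequality in \eqref{eq:eta} holds. If $f_2$ is the component of $f$ in the spherical harmonics of degree two, then
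\[
\int\eta\,\mathcal J\eta\ge-\frac1m+\frac{\|f_2\|^2}{m+2}.
\]
The function $f_2$ is a multiple of $\theta_1^2-\frac1{m+1}$, whose squared norm is $\frac{2m}{(m+1)^2(m+3)}$. Take $f$ proportional to $\epsilon+\theta_1^{2j}$, and let $\epsilon\to0$ and then $j\to\infty$. The measure $f\,d\theta$ concentrates on $\{\theta_1=\pm1\}$, so $\|f_2\|^2\to m(m+3)/2$. Since $\frac{m(m+3)}{2(m+2)}>\frac1m$ for $m\ge2$, the second inequality in \eqref{eq:eta} holds for suitable $\epsilon$ and $j$.
\end{proof}

\section{Developable surfaces}

The following is the classical rectifying developable of a space curve.

\begin{lemma}\label{le:develop}
Let $Y_0$ be the cylinder of Section~\ref{se:sphere}. Let $\gamma_t:[-3,3]\to\R^3$ be a smooth family of unit speed curves with $\gamma_0(s)=Y_0(0,s)$. For small $t$ there is a smooth family of isometric immersions $Y_t:[-2,2]^2\to\R^3$, starting at $Y_0$, with $Y_t(0,s)=\gamma_t(s)$.
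\end{lemma}

\begin{proof}
For small $t$, the curve $\gamma_t$ has nonzero curvature. Let $T$ and $B$ be its unit tangent and binormal, and let $b$ be the ratio of its torsion to its curvature. Orient $\R^3$ so that $B=\p_qY_0$ at $t=0$. The Frenet equations give $(B+bT)'=b'T$. Hence the map
\[
(q,s)\mapsto\gamma_t(s)+q\,(B+bT)(s)
\]
induces the metric $dq^2+\big(d(s+qb(s))\big)^2$. At $t=0$ we have $b=0$, and the map is $Y_0$. For small $t$, the functions $q$ and $y_1=s+qb(s)$ are coordinates whose range contains $[-2,2]^2$. In these coordinates the map is the required $Y_t$.
\end{proof}

\end{document}
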